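\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\spn}{span}

\title{A fundamental lemma for nonlinear systems, with application to the data-driven regulator problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how to choose the input of an unknown nonlinear system so that the resulting data are informative. For linear systems, the answer is the fundamental lemma of Willems et al. We prove such a lemma for all accessible analytic systems. Its excitation condition involves only the input, and its conclusion holds for every bounded trajectory and every analytic dictionary. In continuous time, the required order of excitation is $n+L$, as in the linear case, where $n$ is the state dimension and $L$ the window length. In particular, $n+1$ sinusoids with rationally independent frequencies suffice for a single-input system, whatever the number of unknown parameters. In discrete time, the order is $(n+1)L+n\kappa$, where $\kappa$ is the accessibility horizon. Neither order can be lowered in general. We also give versions for noisy systems and for finite data. As an application, we obtain experiments that are informative for regulator design whenever the true nonlinear system admits a regulator.
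\end{abstract}

\section{Introduction}
In the informativity approach to data-driven control \cite{vW2020}, one asks whether a single controller works for all systems that could have produced the measured data. Trentelman, van Waarde and Camlibel \cite{TWC} answered this question for the linear regulator problem. Their conditions are tested after the experiment. A complementary question comes before it: which input will make the data informative?

For linear systems this is settled by the fundamental lemma \cite{Willems2005,Rapisarda2023}. If a controllable system of order $n$ is driven by an input that is persistently exciting of order $n+L$, then the recorded windows of length $L$ span all windows that the system can produce. The value of this result is that its excitation hypothesis concerns only the input. Designs for nonlinear systems, see \cite{DePersis2023} and, for regulation, \cite{Liu2025,Li2026}, rely instead on rank or feasibility conditions that involve the recorded \emph{states}. The experimenter cannot choose these.

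The purpose of this paper is to prove a fundamental lemma for general nonlinear systems. We replace controllability by accessibility, and we ask that the windows of the input fill a set of positive volume instead of spanning a linear space. We then show that the data satisfy no analytic equation other than the laws of the system.

Several earlier results are related to ours. Trajectory representations are known for special classes, such as Hammerstein and Wiener systems \cite{Berberich2020} and systems with a linear Koopman embedding \cite{Shang2024}. Conditions on the input or reference alone are known for classes of bilinear \cite{Dasgupta1991}, strict-feedback \cite{Lin1999}, Hammerstein and flat systems \cite{Alsalti2023}, and near an equilibrium \cite{DePersis2021}. Excitation of solutions of autonomous systems is characterized in \cite{Padoan2017}. Analytic systems excited by random inputs together with process noise are treated in \cite{Musavi2024}, and online input design in \cite{vW2022,Wang2026}.

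Closest in generality is the theory of universal inputs \cite{Sontag1979,Sussmann1979,SontagWang2008}. It shows that generic inputs separate all states that can be separated, and even that a generic smooth input does so for all analytic continuous-time systems at once. It does not give an excitation condition of finite order that a specified input, such as a sum of sinusoids, can be seen to satisfy. Our proofs combine the shifting argument of \cite{Willems2005} with elimination of the state, as in \cite{Ljung1994}, and with dimension counts in the spirit of \cite{Sontag2002}.

Our contributions are as follows.
\begin{enumerate}
\item We prove a fundamental lemma for analytic systems in continuous and discrete time, with sharp orders of excitation.
\item We determine exactly which scalar multisines excite all accessible continuous-time systems of order $n$. The number of spectral lines in the linear theory \cite{Boyd1986} is replaced by the number of rationally independent frequencies. The excitation is uniform in time and survives small noise.
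\item For polynomial systems in discrete time, we give a finite rank test on the input and an explicit short input that works for all systems of a given size.
\item We obtain experiments that are informative for nonlinear regulator design, with exact or noisy data.
\end{enumerate}

Section II introduces the problem by an example and then in general. Section III recalls the linear lemma and some facts from real geometry. Section IV contains the main result, its variants and two examples on sharpness. Section V treats the regulator problem, and Section VI concludes.

\section{Informative experiments}
We start with an example in which the linear notion of excitation is inadequate.

\begin{example}\label{ex:osc}
Consider the oscillator
\begin{equation}\label{e:osc}
\ddot y=a(y,\dot y)+b(y,\dot y)u,
\end{equation}
where $a$ and $b$ are unknown analytic functions and $b$ has no zeros. Suppose that the true system is $\ddot y=u$, and that we record
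\[
u(t)=\sum_{j=1}^J\cos jt,\qquad y(t)=-\sum_{j=1}^J j^{-2}\cos jt .
\]
In the linear sense, this input is persistently exciting of order $2J$. However, $u$ and $y$ are both polynomials in $\cos t$, so $p(y(t),u(t))=0$ for some nonzero polynomial $p$. All systems $\ddot y=u+c\,p(y,u)$, $c\in\R$, are therefore compatible with the data. No value of $J$ works for all polynomial model classes.

In contrast, we will see that the input
\[
u(t)=\cos t+\cos\sqrt2\,t+\cos\sqrt3\,t
\]
works for every system \eqref{e:osc}. Along any bounded solution, chaotic or not, no nonzero analytic function of $(y,\dot y,u)$ vanishes identically.
\end{example}

We now turn to the general setting. Consider the system
\begin{equation}\label{e:sys}
\sigma x=f(x,u),
\end{equation}
with state $x\in\R^n$ and input $u\in\R^m$. In continuous time $\sigma x=\dot x$, and in discrete time $(\sigma x)(t)=x(t+1)$. Unless stated otherwise, $f$ is real analytic on $\R^n\times\R^m$.

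Let $\calR(x)$ be the set of states reachable from $x$, with piecewise constant inputs in continuous time. The system is \emph{accessible} if $\calR(x)$ has nonempty interior for every $x$. In continuous time this follows from the usual Lie algebra rank condition, which \eqref{e:osc} satisfies. A discrete-time system is \emph{$\kappa$-accessible} if, from every $x$, the set reachable in exactly $\kappa$ steps has nonempty interior. A controllable linear system is accessible, and $n$-accessible in discrete time.

An \emph{experiment} is a solution $(x,u)$ of \eqref{e:sys} for $t\ge0$, with $u$ of class $C^\infty$ in continuous time. The \emph{window} of length $k$ is
\[
u_{[k]}(t):=\big(u(t),(\sigma u)(t),\ldots,(\sigma^{k-1}u)(t)\big)\in\R^{mk}.
\]
The experiment is \emph{bounded} if $x$ and each $u_{[k]}$ are bounded.

Fix an integer $L\ge1$. A \emph{relation} of the experiment is an analytic function $\varphi:\R^n\times\R^{mL}\to\R$ such that
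\begin{equation}\label{e:rel}
\varphi\big(x(t),u_{[L]}(t)\big)=0\quad\text{for all }t.
\end{equation}
The system does not constrain the pair $(x,u_{[L]})$. A nonzero relation is thus an accident of the experiment, and it can be used to build false models as in Example \ref{ex:osc}. We call the experiment \emph{fully informative} if its only relation is $\varphi=0$.

The problem is to guarantee this by a condition on the input. We will use the following one. Throughout, measure means Lebesgue measure, and a null set is a set of measure zero.

\begin{definition}\label{def:pe}
The input $u$ is \emph{nonlinearly persistently exciting (NPE) of order $k$} if the closure of $\{u_{[k]}(t)\mid t\ge0\}$ has positive measure in $\R^{mk}$.
\end{definition}

Multisines with this property are given in Lemma \ref{l:sines}. In discrete time, almost every sequence of independent samples from the uniform distribution on a cube is NPE of every order.

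\section{The linear lemma and some real geometry}
In the above terms, the classical result reads as follows \cite{Willems2005,Rapisarda2023}. It is recalled only for comparison.

\begin{prop}
Let \eqref{e:sys} be linear and controllable. If the windows $u_{[n+L]}(t)$ span $\R^{m(n+L)}$, then the experiment has no nonzero linear relation.
\end{prop}

We will freely use two elementary facts. The zero set of a nonzero analytic function on $\R^q$ is null. The image in $\R^k$ of a manifold of dimension less than $k$ under a smooth map is null. We also need the following.

\begin{prop}\label{p:geo}
Let $\pi:\R^q\to\R^k$ be a coordinate projection.
\begin{enumerate}
\item Let $M\subset\R^q$ be a bounded set defined by finitely many equations and inequalities between analytic functions on $\R^q$. If $\pi(M)$ is null, then so is its closure.
\item Let a null subset of $\R^k$ be defined by polynomial equations and inequalities, Boolean operations and real quantifiers. Then it lies in the zero set of a nonzero polynomial. If the description has rational coefficients, this polynomial can be taken to have rational coefficients.
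\item Let $M\subset\R^q$ be the set where $j$ given polynomials of degree at most $\delta$ vanish and have independent gradients. If $q-j<k$, then $\pi(M)$ lies in the zero set of a nonzero polynomial of degree at most $\delta^j$.
\end{enumerate}
\end{prop}

Statement 1) holds because $\pi(M)$ is subanalytic, and the closure of a subanalytic set is subanalytic of the same dimension \cite{Bierstone1988,vdDries1996}. Statement 2) follows from quantifier elimination \cite{BCR}. Statement 3) follows from the B\'ezout inequality of \cite{Heintz1983}. Indeed, $M$ lies in complex irreducible varieties of dimension $q-j$ whose degrees add up to at most $\delta^j$. Projection does not increase degrees, and a proper subvariety lies in a hypersurface of no larger degree. One then takes the real or imaginary part of the resulting polynomial.

\section{The nonlinear fundamental lemma}
We can now state the main result.

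\begin{theorem}\label{th:main}
Consider a bounded experiment on \eqref{e:sys}.
\begin{enumerate}
\item In continuous time, let $u$ be NPE of order $n+L$. Then for every relation $\varphi$ there is a point $x^*$ in the closure of $\{x(t)\mid t\ge0\}$ such that
\begin{equation}\label{e:concl}
\varphi=0\quad\text{on }\calR(x^*)\times\R^{mL}.
\end{equation}
In particular, if the system is accessible, the experiment is fully informative.
\item In discrete time, the same conclusions hold if $u$ is NPE of every order.
\item In discrete time, if the system is $\kappa$-accessible and $u$ is NPE of order $(n+1)L+n\kappa$, then the experiment is fully informative.
\end{enumerate}
\end{theorem}

We first explain how the theorem is used. Let $y=h(x,u)$ be an analytic output. The input-output window $\xi=(u_{[L]},y_{[L]})$ is an analytic function of $(x,u_{[L]})$. Its range $\calB_L$ is the set of all windows that the system can produce.

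\begin{corollary}\label{c:span}
Let the experiment be fully informative, and let $\Psi$ be any analytic map from the space of windows to $\R^N$. Then there is a finite $\tau$ such that
\begin{equation}\label{e:span}
\spn\{\Psi(\xi(t))\mid 0\le t\le\tau\}=\spn\Psi(\calB_L).
\end{equation}
Suppose also that $\calB_L=\{\bar\xi\mid C\Psi(\bar\xi)=0\}$ for some unknown matrix $C$. Then $\bar\xi\in\calB_L$ if and only if $\Psi(\bar\xi)$ belongs to the left-hand side of \eqref{e:span}.
\end{corollary}
\begin{proof}
If $c^\top\Psi(\xi(t))=0$ for all $t\ge0$, then $c^\top\Psi(\xi)$, as a function of $(x,u_{[L]})$, is a relation. Hence $c^\top\Psi=0$ on $\calB_L$. So the recorded vectors span the right-hand side, and finitely many of them suffice. The last claim follows because $C$ annihilates this span.
\end{proof}

Here $\Psi$ is the dictionary. For a linear system and $\Psi(\xi)=\xi$, equation \eqref{e:span} is the conclusion of \cite{Willems2005}. Note that the input is chosen from $n$, $L$ and possibly $\kappa$ alone. The dictionary may be chosen after the input, and may be of any size.

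\begin{proof}[Proof of Theorem \ref{th:main}, part 1)]
Put $K=n+L$. Call a set $E\subseteq(0,\infty)$ \emph{negligible} if the closure of $u_{[K]}(E)$ is null. Subsets, finite unions and closures in $(0,\infty)$ of negligible sets are negligible. By hypothesis, $(0,\infty)$ is not negligible.

We write $v_0,v_1,\ldots\in\R^m$ for the variables that stand for $u,\dot u,\ldots$, and $\partial_l$ for the gradient with respect to $v_l$. Let $\calG$ be the set of analytic functions $g(x,v_0,\ldots,v_{L-1})$ that vanish along the experiment outside a negligible set of times. Then $\varphi\in\calG$. Define
\[
F:=f(x,v_0)\cdot\partial_x,\qquad D:=F+\sum_{l\ge0}v_{l+1}\cdot\partial_l .
\]
Along the experiment, $D$ acts as the time derivative. Moreover,
\begin{equation}\label{e:comm}
\partial_lD=D\partial_l+\partial_{l-1}\qquad(l\ge1).
\end{equation}

\emph{Step 1: if $g\in\calG$, then the entries of $\partial_jg$ are in $\calG$ for all $j$.}
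This is trivial for $j\ge L$. Let $j<L$, and assume the claim for all larger indices. Then there is an open set $O\subseteq(0,\infty)$ with negligible complement on which $g$ and all $\partial_lg$, $l>j$, vanish along the experiment. We claim that, along the experiment on $O$ and for $i=0,\ldots,n$,
\begin{equation}\label{e:tri}
\begin{gathered}
D^ig=0,\qquad \partial_{j+i}D^ig=\partial_jg,\\
\partial_lD^ig=0\quad\text{for }l>j+i.
\end{gathered}
\end{equation}
The first identity holds since $O$ is open. The other two hold for $i=0$. Suppose they hold for $i$, and let $l>j+i$. Then $\partial_lD^ig$ vanishes on $O$, and so does its time derivative. By \eqref{e:comm}, $\partial_lD^{i+1}g=\partial_{l-1}D^ig$ on $O$. This gives both identities for $i+1$.

The $n+1$ functions $g,Dg,\ldots,D^ng$ are analytic on $\R^n\times\R^{mK}$. Let $M$ be the set where they vanish and have independent gradients, intersected with an open ball that contains all points $(x(t),u_{[K]}(t))$. This set is empty or a manifold of dimension $mK-1$. Its projection to $\R^{mK}$ is therefore null, and has null closure by Proposition \ref{p:geo}.1.

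If $t\in O$ and $\partial_jg\ne0$ at time $t$, then the triangular structure \eqref{e:tri} shows that $(x(t),u_{[K]}(t))\in M$. Such times thus form a negligible set. This proves Step 1.

\emph{Step 2: if $g\in\calG$, then $Fg\in\calG$.}
By Step 1, there is an open set of times with negligible complement on which $g$ and all $\partial_lg$ vanish along the experiment. On this set $Fg=Dg=0$.

\emph{Step 3: conclusion.}
Let $\Gamma$ be the closure of $\{(x(t),u_{[L]}(t))\mid t\ge0\}$, which is compact. The functions in $\calG$ have a common zero $(x^*,v^*)\in\Gamma$. Otherwise, finitely many of them would have no common zero in $\Gamma$, and $(0,\infty)$ would be a finite union of negligible sets.

Let $Z\subseteq\R^n\times\R^{mL}$ be the set of all common zeros of $\calG$. Let $V$ be either $F$ or a coordinate vector field in the $v$-variables. By Steps 1 and 2, $V\calG\subseteq\calG$. Along an integral curve of $V$ that starts in $Z$, each $g\in\calG$ is an analytic function of time whose derivatives at the start all vanish. Hence the curve stays in $Z$.

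The coordinate fields move $v$ arbitrarily, and $F$ moves $x$ according to \eqref{e:sys} with constant input $v_0$. Therefore $Z\supseteq\calR(x^*)\times\R^{mL}$, which proves \eqref{e:concl}. If the system is accessible, then $\varphi$ vanishes on an open set, so $\varphi=0$.
\end{proof}

In discrete time, an equation that holds at one instant says nothing about the next, and Step 1 breaks down. We use the following lemma instead.

\begin{lemma}\label{l:block}
Let $p,\zeta_1,\ldots,\zeta_q$ be vector variables, where $p$ may be absent, and let $\Phi_j(p,\zeta_1,\ldots,\zeta_j)$, $j=1,\ldots,q$, be analytic. Let $Z$ be the set of points at which every $\Phi_j$ vanishes, but does not vanish identically when $\zeta_j$ alone is varied. Then $Z$ is covered by the countably many manifolds $M_\alpha$ of codimension $q$ on which
\[
\partial_{\zeta_1}^{\alpha_1}\Phi_1,\ \ldots,\ \partial_{\zeta_q}^{\alpha_q}\Phi_q
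\]
vanish and have independent gradients. Here $\alpha_1,\ldots,\alpha_q$ are multi-indices.
\end{lemma}
\begin{proof}
Fix a point of $Z$. For each $j$, take a derivative of $\Phi_j$ with respect to $\zeta_j$ that is nonzero at this point and has least order. The order is at least one. Omitting one differentiation gives a function $\partial_{\zeta_j}^{\alpha_j}\Phi_j$ that vanishes at the point and has nonzero gradient with respect to $\zeta_j$. It does not depend on $\zeta_{j+1},\ldots,\zeta_q$, so the $q$ gradients are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, parts 2) and 3)]
For an initial state $x$ and inputs $v_0,v_1,\ldots$, let $x_t$ be the state at time $t$, and put
\[
\varphi_t(x,v_0,\ldots,v_{t+L-1}):=\varphi(x_t,v_t,\ldots,v_{t+L-1}).
\]
Let $\Gamma_K$ be the closure of $\{(x(t),u_{[K]}(t))\mid t\ge0\}$. By continuity, $\varphi_t=0$ on $\Gamma_K$ for $t\le K-L$. By compactness, $\Gamma_K$ projects onto the closure of the set of input windows. If $\Gamma_K$ is covered by countably many manifolds of codimension $n+1$, then this projection is null, so $u$ is not NPE of order $K$. In both parts we derive a contradiction in this way.

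For part 3), suppose that $\varphi\ne0$, and put $K=L+n(\kappa+L)$. Let $\zeta_1=(x,v_0,\ldots,v_{L-1})$, and split the remaining inputs into consecutive blocks $\zeta_2,\ldots,\zeta_{n+1}$ of length $\kappa+L$. Put $\Phi_j=\varphi_{(j-1)(\kappa+L)}$. Then $\Phi_1=\varphi$ is nonzero. Let $j\ge2$, and fix the earlier blocks. The first $\kappa$ inputs of $\zeta_j$ move the state argument of $\varphi$ over a set with nonempty interior, and the last $L$ inputs are its other arguments. So $\Phi_j$ does not vanish identically in $\zeta_j$. Lemma \ref{l:block} now gives the required covering of $\Gamma_K$.

For part 2), let $\calX$ be the closure of the recorded states, and suppose that \eqref{e:concl} fails for all $x^*\in\calX$. Then for each $x\in\calX$ some $\varphi_t(x,\cdot)$ is nonzero. This condition is open in $x$. By compactness, there is a $t_0$ such that $\Phi:=\sum_{t\le t_0}\varphi_t^2$ satisfies $\Phi(x,\cdot)\ne0$ for all $x\in\calX$.

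Take $p=x$ and $n+1$ input blocks $\zeta_j$ of length $t_0+L$, so that $K=(n+1)(t_0+L)$. Let $\Phi_j$ be $\Phi$ evaluated at the state at the start of block $j$ and at $\zeta_j$. For a point of $\Gamma_K$, all these states lie in $\calX$. Lemma \ref{l:block} again gives the covering.
\end{proof}

\begin{remark}
Boundedness cannot be dropped. For any analytic $\bar u:\R\to\R$, the accessible system $\dot x=1+u-\bar u(x)$ has the solution $x=t$, $u=\bar u(t)$, with relation $u-\bar u(x)$; compare \cite{SontagWang2008}. For polynomial systems it is not needed, see Theorem \ref{th:poly}.
\end{remark}

We next verify the excitation condition for \emph{multisines}, that is, finite sums of sinusoids. Let $\Lambda_i$ be the vector space over $\Q$ spanned by the frequencies present in the $i$th entry of $u$. We say that $u$ has \emph{rank at least $k$} if $\dim\Lambda_i\ge k$ for all $i$ and the sum $\Lambda_1+\cdots+\Lambda_m$ is direct. In discrete time, we require that $\Lambda_1+\cdots+\Lambda_m+\Q\pi$ be direct. For a scalar continuous-time input, the rank is simply $\dim\Lambda_1$.

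\begin{lemma}\label{l:sines}
Let $u$ be a multisine of rank at least $k$. Then $u_{[k]}(t)=U_k(\omega t)$, where $\omega t$ is equidistributed on a torus, and the analytic map $U_k$ is a submersion outside a null set. In particular, $u$ is NPE of order $k$.
\end{lemma}
\begin{proof}
For each entry of $u$, choose a basis of the additive group generated by its frequencies, and collect all these bases in $\omega$. Equidistribution follows from the Kronecker--Weyl theorem. Different entries depend on disjoint sets of angles, so we may assume $m=1$.

Then $u(t)=H(\omega t)$, where $H(\theta)=\sum_\ell c_\ell e^{i\ell\cdot\theta}$ is a trigonometric polynomial in $k'\ge k$ angles, and the vectors $\ell$ with $c_\ell\ne0$ span $\R^{k'}$. The operator $\sigma$ multiplies the terms of $H$ by the distinct numbers $i\ell\cdot\omega$ in continuous time, and $e^{i\ell\cdot\omega}$ in discrete time. So each term of $H$ is a linear combination of $H,\sigma H,\sigma^2H,\ldots$.

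Consider the span of the differentials $dH,\ldots,d\sigma^{j-1}H$ over the field of quotients of complex trigonometric polynomials. For large $j$ it contains each $\ell\cdot d\theta$, so it has dimension $k'$. If it fails to grow at some $j$, then it is invariant under $\sigma$ and never grows again. Hence the first $k'$ differentials are independent, and $U_k=(H,\ldots,\sigma^{k-1}H)$ is a submersion outside a null set. Its image is the closure of the set of windows, and has nonempty interior.
\end{proof}

The following two examples show that the orders in Theorem \ref{th:main} are sharp.

\begin{example}\label{ex:ct}
In continuous time, let $u$ be a scalar multisine of rank $k<n+L$. Apply it to any stable controllable linear system of order $n$, started in steady state. The $n+L$ entries of $(x,u_{[L]})$ are then trigonometric polynomials in $k$ angles. These polynomials form a ring of transcendence degree $k$, so the entries satisfy a nonzero polynomial relation. For $k=n+L-1$, Lemma \ref{l:sines} shows that order $n+L-1$ is not sufficient in Theorem \ref{th:main}.1.
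\end{example}

Together with Theorem \ref{th:main} and Lemma \ref{l:sines}, this example gives an exact criterion.

\begin{corollary}
In continuous time, a scalar multisine makes every bounded experiment on every accessible analytic system of order $n$ fully informative if and only if it contains $n+L$ rationally independent frequencies.
\end{corollary}

\begin{example}\label{ex:dt}
In discrete time, let $m=1$ and $\kappa=n$, and put $P=n+L$. The order in Theorem \ref{th:main}.3 is then $K=nP+L$. We show that $K-1$ is not sufficient.

Take $\sigma x=Ax+Bu$, where $A$ is diagonal with distinct positive diagonal entries and $B=(1,\ldots,1)^\top$. Choose a row $c\ne0$ with $cA^{-j}B=0$ for $j=1,\ldots,n-1$. By nonsingularity of Vandermonde matrices, $cB\ne0$ and no entry of $c$ is zero. At times $t\equiv L-1 \pmod P$, choose $u(t)$ such that $cx(t+1)=0$. The other inputs are free. Whatever their values,
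\[
cA^{-j}x(t)=0\quad\text{if }t\equiv L+j,\quad 0\le j<n .
\]
With $x_i$ the state $i$ steps after $x$, the nonzero polynomial
\[
\varphi(x,v_0,\ldots,v_{L-1})=\prod_{j=0}^{n-1}cA^{-j}x\,\prod_{i=1}^{L}cx_i
\]
is therefore a relation, since one factor vanishes for each residue of $t$.

An input window of length $K-1$ that starts at a multiple of $P$ is subject to the $n$ constraints $cx_{L+jP}=0$, $0\le j<n$. The rows $cA^{L+jP}$ are independent. So any prescribed window meets the constraints for a unique starting state, which depends linearly on the window. The window is followed by one constrained input and $n$ free ones, which can steer to the starting state of the next window. Concatenating a dense sequence of windows from the unit cube gives a bounded experiment that is NPE of order $K-1$ and is not fully informative.

Without a bound on $\kappa$, no finite order suffices, even for $n=1$. For any $P\ge2$, let $g$ be a polynomial with $g(j)=j+1$ for $0\le j<P-1$ and $g(P-1)=0$. The system $\sigma x=g(x)+u\prod_{j=1}^{P-1}(x-j)$ is accessible. If $x(0)=0$ and $u$ vanishes at the multiples of $P$, then $x$ takes finitely many values, although $u$ can be NPE of order $P-1$.
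\end{example}

For noisy data, and in adaptive control, one needs excitation that is uniform in time. Multisines provide this, and in continuous time the system need not even be analytic. In the rest of this section, $\psi:\R^n\times\R^{mL}\to\R^N$ is analytic with linearly independent entries, and $\psi(t):=\psi(x(t),u_{[L]}(t))$.

\begin{theorem}\label{th:uniform}
Let $u$ be a multisine and let $\calX\subset\R^n$ be compact. Assume one of the following.
\begin{enumerate}
\item Time is continuous, the system is accessible, and $u$ has rank at least $n+L$.
\item Time is discrete, the system is $\kappa$-accessible, and $u$ has rank at least $(n+1)L+n\kappa$.
\item Time is continuous, $f=f_0(x)+\sum_iu_if_i(x)$ with $C^\infty$ vector fields $f_0,\ldots,f_m$ whose Lie algebra has rank $n$ everywhere, and $u$ has rank at least $n+L$.
\end{enumerate}
Then there are $\tau,\gamma,\varepsilon>0$ with the following property. For every $t_0\ge0$, every solution of $\sigma x=f(x,u)+w$ on $[t_0,t_0+\tau]$ with $\|w(t)\|\le\varepsilon$ and $x(t)\in\calX$ satisfies
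\[
\int_{t_0}^{t_0+\tau}\psi(t)\psi(t)^\top dt\ \ge\ \gamma I .
\]
In discrete time, the integral is a sum.
\end{theorem}
\begin{proof}
Suppose not. Then for each integer $j\ge1$ there are a unit vector $c_j$ and a solution in $\calX$ on an interval of length $j$, with $\|w\|\le1/j$ and $\int(c_j^\top\psi(t))^2dt<1/j$. Shift the intervals so that they start at zero. Along a subsequence, the $c_j$ and the phases of the input converge. The states can be taken to converge on compact intervals, by the Arzel\`a--Ascoli theorem or a diagonal argument.

The limit is a bounded experiment on \eqref{e:sys}, whose input is a multisine with the same frequencies as $u$. It has the relation $\varphi=c^\top\psi$ with $\|c\|=1$, so $\varphi\ne0$. In cases 1) and 2), this contradicts Theorem \ref{th:main} and Lemma \ref{l:sines}.

In case 3), put $K=n+L$, and write the limit input as $u_{[K]}=U_K(\theta)$ with $\dot\theta=\omega$. The orbit closure of $(x,\theta)$ is compact, so it carries an invariant probability measure $\mu$. The support $S$ of $\mu$ is forward invariant. By equidistribution, the $\theta$-marginal of $\mu$ is the uniform measure. Let $\calG$ be the ideal of smooth functions $g$ with $g(x,U_L(\theta))=0$ on $S$. It contains $\varphi$.

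We repeat Step 1 above, with \eqref{e:tri} now holding on $S$. At the points of $S$ where $\partial_jg\ne0$, the window $U_K(\theta)$ lies in the projection of a manifold of dimension $mK-1$, which is null. By Lemma \ref{l:sines}, the corresponding $\theta$ lie in a null set. These points thus form a relatively open subset of $S$ of $\mu$-measure zero, which must be empty. So $\calG$ is closed under derivatives in $v$, and then under $F$ as in Step 2.

The smooth vector fields that map $\calG$ into itself form a Lie algebra and a module over the smooth functions. They include the coordinate fields in $v$ and $F$. Hence they include $f_i=[\partial/\partial v_{0,i},F]$ and $f_0$. By the rank condition and a partition of unity, they include all fields with compact support. All derivatives of $\varphi$ therefore vanish at the points $(x,U_L(\theta))$ with $(x,\theta)\in S$. Since $\varphi$ is analytic, $\varphi=0$, a contradiction.
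\end{proof}

\begin{remark}
With $N=L=1$, Theorem \ref{th:uniform}.1 becomes a form of the internal model principle. Let an accessible system of order $n$ be driven by a scalar multisine disturbance of rank $k$. If a nonzero analytic function of state and disturbance tends to zero along a bounded solution, then $n\ge k$. No assumption on robustness or relative degree is involved; compare \cite{Sontag2003}.
\end{remark}

So far, the length of the experiment has not been specified. For polynomial systems, the excitation condition can be imposed on a finite interval, and in discrete time it becomes a rank test.

\begin{theorem}\label{th:poly}
Let $f$ and $\varphi$ be polynomials of degrees at most $d\ge1$ and $k\ge1$, respectively. Suppose that \eqref{e:rel} holds for all windows of an experiment of finite positive length. Then $\varphi=0$ in each of the following cases.
\begin{enumerate}
\item Time is continuous, the system is accessible, and no nonzero polynomial vanishes at all recorded windows $u_{[n+L]}(t)$.
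\item Time is discrete, the system is $\kappa$-accessible, and the matrix whose columns list the monomials of degree at most $\Delta$ in the recorded windows $u_{[K]}(t)$ has full row rank. Here
\[
K=(n+1)L+n\kappa,\qquad \Delta=(kd^K)^{2n+mK+1}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For 1), repeat the proof of Theorem \ref{th:main}.1 on the interior of the given interval. Let $\calG$ consist of polynomials, and call $E$ negligible if a nonzero polynomial vanishes on $u_{[n+L]}(E)$. In Step 1, omit the ball and use Proposition \ref{p:geo}.2. In Step 3, Hilbert's basis theorem shows that $Z$ is the zero set of finitely many members of $\calG$. These vanish simultaneously at some recorded point, so $Z$ is nonempty. The rest is unchanged.

For 2), suppose that $\varphi\ne0$. The functions $\Phi_j$ in the proof of Theorem \ref{th:main}.3 have degree at most $\delta=kd^K$ in $n+mK$ variables. So at most $\delta^{n+mK}$ of the sets $M_\alpha$ are nonempty. By Proposition \ref{p:geo}.3, the projection of each lies in the zero set of a nonzero polynomial of degree at most $\delta^{n+1}$. The product of these polynomials has degree at most $\Delta$ and vanishes at all recorded windows. This contradicts the rank condition.
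\end{proof}

A multisine of rank at least $n+L$ satisfies condition 1) on every interval, however short, because it is analytic and NPE of that order. The test in 2), on the other hand, requires very long inputs. Much shorter ones are available.

\begin{theorem}\label{th:short}
In discrete time, let $\Psi_-$ be the matrix whose columns are the recorded vectors $\psi(t)$.
\begin{enumerate}
\item Fix a $\kappa$-accessible system and an initial state. Then almost every input sequence of length $\kappa+N+L-1$ gives $\operatorname{rank}\Psi_-=N$.
\item Let $f(x,u,a)$ be analytic in $(x,u)$ and a parameter $a\in\R^r$, jointly. Almost every input sequence of length
\[
(\kappa+L)(n+r+N)
\]
gives $\operatorname{rank}\Psi_-=N$ simultaneously for all initial states and all $a$ for which the system is $\kappa$-accessible.
\item If in 2) the maps $f$ and $\psi$ are polynomials with rational coefficients, then the input whose successive entries are $\cos\sqrt2,\cos\sqrt3,\cos\sqrt5,\ldots$, running over the primes, has this property.
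\end{enumerate}
\end{theorem}

No input shorter than $N+L-1$ can give rank $N$, so 1) is optimal up to $\kappa$ samples. In 3), the parameter $a$ may be the list of all coefficients of $f$. One explicit input then serves all real $\kappa$-accessible polynomial systems of a given dimension and degree.

\begin{proof}
For 1), we use the classical Casoratian argument of difference algebra. On analytic functions of $x$ and finitely many $v_i$, define
\[
(\sigma g)(x,v_0,v_1,\ldots)=g(f(x,v_0),v_1,v_2,\ldots).
\]
The image of $f$ has nonempty interior. Hence $\sigma$ is injective and extends to the field of quotients.

We first show that a quotient $c$ with $\sigma c=c$ is a real constant. If $v_j$ were the last input on which $c$ depends, then $\partial_{j+1}c=\partial_{j+1}\sigma c=\sigma\partial_jc\ne0$, which is absurd. So $c=g_1(x)/g_2(x)$. Fix $\bar x$ with $g_2(\bar x)\ne0$. Since $\sigma^\kappa c=c$, the function $g_1-c(\bar x)g_2$ vanishes at all states reachable from $\bar x$ in $\kappa$ steps. It is therefore zero.

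Let $C_j$ be the determinant of the matrix with entries $\sigma^t\psi_i$, $0\le t<j$, $1\le i\le j$. Then $C_1\ne0$. Suppose that $C_{j-1}\ne0$ and $C_j=0$. There are quotients $c_i$ with
\[
\sigma^t\psi_j=\sum_{i<j}c_i\,\sigma^t\psi_i\qquad(0\le t<j).
\]
Applying $\sigma$ and subtracting gives $\sum_{i<j}(\sigma c_i-c_i)\sigma^t\psi_i=0$ for $1\le t<j$. This system has determinant $\sigma C_{j-1}\ne0$. So the $c_i$ are constants, contrary to the independence of the $\psi_i$. We conclude that $C_N\ne0$.

Now substitute for $x$ the state reached from $x(0)$ in $\kappa$ steps. By $\kappa$-accessibility, the result is a nonzero analytic function of $\kappa+N+L-1$ inputs. It is a minor of $\Psi_-$ of size $N$, and 1) follows.

For 2), put $q=n+r+N$. If the rank is less than $N$, then $\varphi=c^\top\psi$ vanishes on the data for some $c$ with an entry equal to one. For each of the $N$ positions of this entry, $p=(x(0),a,c)$ ranges over a space of dimension $q-1$. Split the input into $q$ blocks of length $\kappa+L$, and let $\Phi_j$ be the value of $\varphi$ at $\kappa$ steps after the start of block $j$. If the system with parameter $a$ is $\kappa$-accessible, then $\Phi_j$ does not vanish identically in that block. By Lemma \ref{l:block}, the pairs of $p$ and input in question lie in countably many manifolds of codimension $q$. Their projection to the input space is null.

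In 3), the set of bad inputs is defined by a formula with rational coefficients. By Proposition \ref{p:geo}.2, it contains no point whose coordinates are algebraically independent over $\Q$. The square roots of the primes are linearly independent over $\Q$. By the Lindemann--Weierstrass theorem, their cosines are algebraically independent.
\end{proof}

\section{The data-driven regulator problem}
We now return to the problem of \cite{TWC}. We allow nonlinear dynamics, unknown coupling with the exosystem, and bounded noise. Consider
\begin{equation}\label{e:reg}
\begin{aligned}
\sigma x_1&=s(x_1),\\
\sigma x_2&=\Theta_s\psi(x_1,x_2,u)+w,\\
z&=h(x_1,x_2,u),
\end{aligned}
\end{equation}
with exosystem state $x_1\in\R^{n_1}$ and endosystem state $x_2\in\R^{n_2}$. The maps $s$, $\psi$ and $h$ are known and analytic, and the matrix $\Theta_s$ is unknown. The exosystem evolves in a compact invariant set $\calW$ in which every forward orbit is dense. This covers sums of constants and sinusoids with given amplitudes.

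A \emph{regulator} for $\Theta$ is a controller that achieves bounded solutions and $z(t)\to0$ in \eqref{e:reg}, with $\Theta$ in place of $\Theta_s$ and $w=0$. This is required for all $x_1(0)\in\calW$ and all other initial states in a prescribed set. The class of controllers is arbitrary but fixed.

The noise is continuous and satisfies $\|w(t)\|\le\varepsilon$. A matrix $\Theta$ is \emph{compatible} with the data on $[0,\tau]$ if
\[
\|\sigma x_2(t)-\Theta\psi(x_1(t),x_2(t),u(t))\|\le\varepsilon\quad(0\le t\le\tau).
\]
As in \cite{TWC}, the data are \emph{informative for regulator design} if one controller is a regulator for all compatible $\Theta$.

Because of the exosystem, \eqref{e:reg} is not accessible. We assume instead that, for $w=0$, from each point of $\calW\times\R^{n_2}$ and for all sufficiently large $t$, the set of endosystem states reachable at time $t$ has nonempty interior. For a linear endosystem, this is controllability.

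\begin{theorem}\label{th:reg}
Let $u$ be NPE of order $n_1+n_2+1$ in continuous time, or of every order in discrete time. Fix an initial state for which the noise-free experiment is bounded. Then there is a finite $\tau$ for which the following hold.
\begin{enumerate}
\item For $\varepsilon=0$, the data on $[0,\tau]$ are informative for regulator design if and only if $\Theta_s$ has a regulator.
\item Suppose that one controller is a regulator for all $\Theta$ near $\Theta_s$. Then, for all sufficiently small $\varepsilon$, the data on $[0,\tau]$ are informative for every admissible noise. Conversely, if they are informative for some noise with $\max_{[0,\tau]}\|w\|<\varepsilon$, then such a controller exists.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be the span of $\psi(\calW\times\R^{n_2}\times\R^m)$. Whether a controller is a regulator for $\Theta$ depends only on the restriction of $\Theta$ to $V$.

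Let $c$ be orthogonal to all values of $\psi$ along the noise-free experiment. Apply Theorem \ref{th:main} with $n=n_1+n_2$ and $L=1$. It gives a point $x^*\in\calW\times\R^{n_2}$ with $c^\top\psi=0$ on $\calR(x^*)\times\R^m$. Let $x_1^*(t)$ be the exosystem orbit from this point. By the reachability assumption and analyticity, $c^\top\psi(x_1^*(t),\cdot,\cdot)=0$ for all large $t$. These $x_1^*(t)$ are dense in $\calW$, so $c\perp V$. Hence the values of $\psi$ at suitable times $t_1<\cdots<t_q$ form a basis of $V$. Put $\tau=t_q$.

For $\varepsilon=0$, every compatible $\Theta$ agrees with $\Theta_s$ on $V$, and $\Theta_s$ is compatible. This proves 1).

With noise, the values of $\psi$ at $t_1,\ldots,t_q$ still lie in $V$. As $\varepsilon\to0$, they converge to the noise-free basis, uniformly over the admissible noise. For compatible $\Theta$, the matrix $\Theta-\Theta_s$ maps each of them to a vector of norm at most $2\varepsilon$. So $\Theta$ agrees on $V$ with a matrix at distance $O(\varepsilon)$ from $\Theta_s$. This proves the first claim of 2). For the converse, note that if $\max_{[0,\tau]}\|w\|<\varepsilon$, then all matrices near $\Theta_s$ are compatible.
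\end{proof}

\begin{remark}
For exact data, let $\Psi_-$ and $X_{2+}$ collect the values of $\psi$ and $\sigma x_2$ at $t_1,\ldots,t_q$. Then $X_{2+}=\Theta_s\Psi_-$, and $\Psi_-$ has image $V$. The nonlinear regulator equations \cite{Isidori1990} for a steady state $x_2=T(x_1)$, $u=C(x_1)$ on $\calW$ are thus equivalent to the existence of a map $W$ with
\begin{gather*}
\Psi_-W(x_1)=\psi(x_1,T(x_1),C(x_1)),\\
\sigma\,T(x_1)=X_{2+}W(x_1),\quad h(x_1,T(x_1),C(x_1))=0,
\end{gather*}
where $\sigma$ acts along the exosystem. If all maps are linear and $\calW$ spans $\R^{n_1}$, these are the data-driven regulator equations stated in \cite{TWC} for unknown coupling.
\end{remark}

\section{Conclusions}
We have extended the fundamental lemma to analytic nonlinear systems. The excitation condition involves only the input, and its order does not depend on the number of unknown parameters. This order is $n+L$ in continuous time and $(n+1)L+n\kappa$ in discrete time. For single-input systems, we have shown that the first is sharp, and that the second is sharp when $\kappa=n$. We have also obtained versions for noise and for finite data, and experiments that are informative for nonlinear regulator design.

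Some questions remain open. The horizon in Corollary \ref{c:span} and the constants in Theorems \ref{th:uniform} and \ref{th:reg} depend on the system and the dictionary, and are not explicit. The degree in Theorem \ref{th:poly} has not been optimized. Finally, we have not characterized informativity for nonlinear regulator design when the input is not exciting.

\end{document}
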